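\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\newcommand{\res}{\mathrm{res}}
\newcommand{\cores}{\mathrm{cor}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LH}{\mathcal{H}}
\newcommand{\DDD}{\mathbf{D}}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\FLCA}{\mathbf{FLCA}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RG}{R\mathbf{\Gamma}}
\newcommand{\RHom}{R\underline{\Hom}}
\newcommand{\BW}{B_{\hat{W}_F}}
\newcommand{\Lx}{\overline{L}^{\times}}

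\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{repmain}{Theorem \ref{thm:main}}
\newtheorem*{reppsi}{Theorem \ref{thm:psi}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cns}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{Duality for the Weil group of a \texorpdfstring{$p$}{p}-adic field by dimension shifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Artusa's Pontryagin duality for the condensed cohomology of the Weil group of a $p$-adic field. A dimension shift reduces one of the two duality maps to the case of the module $\Z$, for arbitrary condensed modules over a finite Galois group. Local compactness then follows by restriction and corestriction. The proof assumes neither local class field theory nor Tate's local duality, and it applies to all locally compact coefficients of finite ranks on which the Galois group acts through a finite quotient.
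\end{abstract}

\tableofcontents

\section{Introduction}
Fix a finite extension $F$ of $\Q_p$, with absolute Galois group $G_F=\Gal(\overline{F}/F)$ and Weil group $W_F$. For a finite $G_F$-module $A$, Tate's local duality \cite{Tate} identifies $\rH^{2-q}(G_F,\Hom(A,\overline{F}^{\times}))$ with the character group of $\rH^q(G_F,A)$. Already for $A=\Z$, this statement needs to be corrected by profinite completions.

Artusa \cite{Artusa} found a form of the duality in which no completion appears. He attaches to $W_F$ a topos $\BW$ over the topos $\CC$ of condensed sets, so that the cohomology groups $\HH^q(\BW,M)$ are condensed abelian groups. His dualising complex is
\[
\R/\Z(1)=[\Lx\xrightarrow{\ v\ }\R],
\]
where $L=\widehat{F^{ur}}$ and $v$ is the valuation. The dual of $M$ is $M^D=\RHom(M,\R/\Z(1))$, and a trace map gives a cup-product pairing
\begin{equation}\label{eq:pairing}
\RG(\BW,M)\otimes^L\RG(\BW,M^D)\longrightarrow\R/\Z[-2].
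\end{equation}
The pairing is called \emph{perfect} if both of its adjoint maps are equivalences. Write $\FLCA$ for the category of locally compact abelian groups of finite ranks. The purpose of this article is to give a short proof of the following theorem.

\begin{repmain}
Let $G$ be a finite quotient of $G_F$, and let $M$ be a bounded complex of condensed $G$-modules whose underlying complex lies in $\DDD^b(\FLCA)$. Then $\RG(\BW,M)$ and $\RG(\BW,M^D)$ lie in $\DDD^b(\FLCA)$, and the pairing \eqref{eq:pairing} is perfect. If moreover every $\rH^i(M)$ is locally compact, then for all $q$
\[
\HH^q(\BW,M)\otimes\HH^{2-q}(\BW,M^D)\longrightarrow\HH^2(\BW,\R/\Z(1))=\R/\Z
\]
is a perfect pairing between objects of $\FLCA$.
\end{repmain}

This is the main theorem of \cite{Artusa} with one hypothesis removed (see Theorem \ref{thm:artusa}).

\subsection{Outline of this article}
In Section \ref{sec:topos} we observe that the cohomology of $\BW$, evaluated on an extremally disconnected space, is the ordinary cohomology of a smooth $W_F$-module. In Section \ref{sec:omega} we use this to compute the cohomology of $\R/\Z(1)$.

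In Section \ref{sec:duality} we study only one of the two adjoints of \eqref{eq:pairing}, namely
\[
\psi(M):\RG(\BW,M^D)\longrightarrow\RHom(\RG(\BW,M),\R/\Z[-2]).
\]
The point is that this map requires no hypothesis on the topology of $M$.

\begin{reppsi}
Let $G$ be a finite quotient of $G_F$. Then $\psi(M)$ is an equivalence for every bounded complex $M$ of condensed $G$-modules.
\end{reppsi}

For $M=\Z$, the map $\psi(M)$ compares compact groups, and it is checked modulo $n$. The cases of modules with trivial action and of induced modules follow formally. Now every condensed $G$-module is a quotient of an induced one, and the cofibre of $\psi(M)$ lies in degrees $\ge-1$ for every module $M$. Shifting dimensions pushes the cofibre into arbitrarily high degrees, so it is zero.

It remains to see that the cohomology of $M$ is locally compact. Over a finite extension which trivialises the action there is an explicit formula for it, and restriction and corestriction bring the result down to $F$. The statements about $M^D$ and about the second adjoint then follow from Pontryagin's theorem.

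\subsection{Relation to previous work}
Following Lichtenbaum and Jiang, Karpuk proved a one-sided duality for discrete coefficients.

\begin{thmx}[{\cite[Theorem 3.3.1]{Karpuk}}]
For a smooth $W_F$-module $M$ which is finitely generated over $\Z$, the cup product identifies $R\Gamma(W_F,R\Hom(M,\Lx))$ with $R\Hom(R\Gamma(W_F,M),\Z[-1])$.
\end{thmx}

Geisser and Morin \cite{GM} proposed expressing such results as Pontryagin dualities in $\DDD^b(\FLCA)$. Artusa carried this out for the Weil group.

\begin{thmx}[{\cite[Theorem 4.27]{Artusa}}]\label{thm:artusa}
The conclusions of Theorem \ref{thm:main} hold under the additional assumption that $M\in\DDD^{perf}_{\Z,\R}$, that is, that $\RHom(\R/\Z,M)$ is a perfect complex of discrete abelian groups.
\end{thmx}

The only earlier proof of Theorem \ref{thm:artusa} that we know is Artusa's. It first develops the cohomology of pro-condensed groups, and then separates $M$ into a real part and a finitely generated part. The real part has its own duality theorem, which uses solid abelian groups. For the finitely generated part, the structure of the cohomology of both $M$ and $M^D$ is determined in advance, using local class field theory. A conservativity theorem for derived completion then reduces the duality to Tate's theorem. Finally, local compactness is obtained from a filtration of the coefficients and a spectral sequence.

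The proof below needs no decomposition or filtration of the coefficients, no separate real case, no prior structure theorems, and no solid groups or derived completions. We take the definitions from \cite{Artusa} but use none of its results. Beyond elementary facts on local fields, the only arithmetic input is Lang's theorem that $L$ is a $C_1$ field.

Several of the ideas are borrowed. Shifting dimensions from induced modules is the method of Tate's duality theorem for class formations \cite[I, Theorem 1.8]{ADT}. Propositions \ref{prop:h90} and \ref{prop:omega} are computations of \cite{Artusa}, with discrete versions in \cite[\S3.1]{Karpuk}; we shorten the first by using Serre's open induced subgroup \cite[\S1.4]{SerreCF}. Proposition \ref{prop:finite} is \cite[Theorem 3.1.3]{Karpuk}, and the proof we include is a variant of the classical one \cite[II, \S5.2]{SerreGC}. Passing from finite to integral coefficients is also the strategy of \cite{Artusa}; here it is needed only for $\Z$. Lemma \ref{lem:flca} is essentially contained in \cite[\S2.2]{GM}.

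For dualities with coefficients in $1$-motives, including earlier work of Suzuki, see \cite[\S1.1]{Artusa2}. Clausen \cite[Theorem 8.33]{Clausen} gives another treatment of Tate's local duality through the Weil group.

\subsection{Set-theoretical conventions and notation}
As in \cite{Artusa}, we fix an uncountable strong limit cardinal $\kappa$. Condensed means $\kappa$-condensed \cite{LCM}, and locally compact spaces are Hausdorff of cardinality less than $\kappa$. The letter $S$ always denotes an extremally disconnected compact space. The functors $A\mapsto A(S)$ on $\Ab(\CC)$ commute with limits and colimits, and together they detect isomorphisms \cite[Lecture II]{LCM}. We use the same symbol for a topological group $A$ and for the condensed group $S\mapsto\Cont(S,A)$. For a topos $T$, we write $\DDD(T)$ for the derived $\infty$-category of $\Ab(T)$. For $X\in\DDD(\CC)$ we put $X^{\vee}=\RHom(X,\R/\Z)$. The kernel and cokernel of multiplication by $n$ on $A$ are ${}_nA$ and $A/n$.

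Let $k$ be the residue field of $F$. We write $W=W_F$, and $I=\Gal(\overline{L}/L)$ for its inertia subgroup. Let $\varphi$ be the Frobenius generator of $W/I$, and let $\theta:W\to W/I\cong\Z$ send $\varphi$ to $1$. The open subgroups of finite index of $W$ are the groups $W_E$ for $E/F$ finite, and $W/W_E=\Gal(E/F)$ if $E/F$ is Galois. Since $F$ is arbitrary, every statement proved for $F$ may be used for $E$.

\section{Cohomology of condensed \texorpdfstring{$\hat{W}_F$}{WF}-modules}\label{sec:topos}
\subsection{The classifying topos}
A $W$-set or $W$-module is \emph{smooth} if all stabilisers are open. Let $R\Gamma(W,-)$ be the derived functor of invariants on smooth modules. Since $W/I\cong\Z$, the Hochschild--Serre spectral sequence gives natural exact sequences
\begin{equation}\label{eq:hs}
0\to\rH^{q-1}(I,N)_{\varphi}\to\rH^q(W,N)\to\rH^q(I,N)^{\varphi}\to0
\end{equation}
for every bounded below complex $N$ of smooth modules. The outer terms are the cokernel and the kernel of $\varphi-1$.

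We use Lang's theorem in the following form \cite[II, \S\S3.1--3.3 and I, \S3.2]{SerreGC}. For every finite Galois extension $K/L$,
\begin{equation}\label{eq:lang}
\rH^q(\Gal(K/L),K^{\times})=0\qquad(q\ge1);
\end{equation}
and $I$ has cohomological dimension $\le1$, hence strict cohomological dimension $\le2$. By \eqref{eq:hs}, the functor $\rH^q(W,-)$ commutes with filtered colimits, vanishes for $q>3$, and vanishes on torsion modules for $q>2$.

\begin{defn}[\cite{Artusa}]
Let $U$ run through the open subgroups of $I$ which are normal in $W$, and let $B_{W/U}$ be the topos of condensed sets with an action of the discrete group $W/U$. The topos $\BW$ is $\varprojlim_U B_{W/U}$. If $\pi:\BW\to\CC$ is its structure morphism, then $\RG(\BW,-)=R\pi_*$ and $\HH^q(\BW,-)=R^q\pi_*$.
\end{defn}

We abbreviate these functors to $\RG$ and $\HH^q$, adding the field as a subscript when necessary.

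\begin{prop}\label{prop:sections}
The category $\Ab(\BW)$ is the category of condensed abelian groups $A$ with an action of the abstract group $W$ such that every $A(S)$ is smooth. For $A\in\DDD^+(\BW)$ we have naturally
\[
\RG(A)(S)=R\Gamma(W,A(S)).
\]
In particular, $\HH^q(A)=0$ for $A\in\Ab(\BW)$ and $q>3$.
\end{prop}
\begin{proof}
A cofiltered limit of topoi is the limit of the underlying categories along the direct image functors \cite[VI, \S8.2]{SGA4}. Thus an object of $\BW$ is a family of objects $X_U\in B_{W/U}$ with compatible isomorphisms $X_U\cong(X_{U'})^{U}$ for $U'\subset U$. The constructions $X=\varinjlim X_U$ and $X_U=X^U$ are inverse to each other, and give the first assertion. In this description exactness is tested on each $S$, pullback from $B_{W/U}$ is inflation, $\pi^*$ puts the trivial action, and $(\pi_*A)(S)=A(S)^W$.

The exact functor $A\mapsto A(S)$, with values in smooth modules, has the left adjoint $N\mapsto N\otimes\Z[S]$. This adjoint is exact because $\Z[S]$ is flat. So evaluation at $S$ preserves injective resolutions, which proves the formula.
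\end{proof}

Evaluation at $S$ takes equivariant bilinear maps to equivariant bilinear maps, and the formula is compatible with cup products.

\subsection{Discrete, trivial and induced coefficients}
\begin{lem}\label{lem:trivial}
\begin{enumerate}[(a)]
\item If $N$ is a smooth module with the discrete topology, then $\HH^q(N)$ is the discrete group $\rH^q(W,N)$.
\item For $A\in\DDD^b(\CC)$, the cup product $\RG(\Z)\otimes^LA\to\RG(\pi^*A)$ is an equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
Write $S=\varprojlim S_i$ with $S_i$ finite. Then $\rH^q(W,N(S))=\varinjlim\rH^q(W,N)^{S_i}$, which is (a). In particular $\RG(\Z)$ is represented by a bounded complex of discrete free abelian groups.

In (b) we may assume, by truncation, that $A$ sits in degree $0$. On $S$-sections the map is then $R\Gamma(W,\Z)\otimes^LB\to R\Gamma(W,B)$ for the abelian group $B=A(S)$. This is an equivalence if $B$ is free, since cohomology commutes with direct sums. A two-term free resolution gives the general case.
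\end{proof}

\begin{cns}\label{cns:ind}
Let $E/F$ be finite. Restriction $\Res$ from $W$ to $W_E$ and induction $\Ind$ from $W_E$ to $W$ are defined on $S$-sections. Both are exact, and $\Ind$ is both left and right adjoint to $\Res$, since the index is finite. This gives Shapiro's isomorphism $\RG_F(\Ind N)=\RG_E(N)$. The adjunction maps $A\to\Ind\Res A\xrightarrow{\epsilon}A$ induce $\res$ and $\cores$ on cohomology, and $\cores\circ\res=[E:F]$.

A pairing $N\otimes^LN'\to\Res A$, applied coset by coset, gives an \emph{induced pairing}
\[
\Ind N\otimes^L\Ind N'\longrightarrow\Ind\Res A\xrightarrow{\ \epsilon\ }A.
\]
Under Shapiro's isomorphism, its cup product is the cup product over $E$ followed by $\cores$. For $N'=\RHom(N,\Res A)$, the induced pairing gives the usual adjunction isomorphism
\[
\Ind\RHom(N,\Res A)\cong\RHom(\Ind N,A).
\]
\end{cns}

\section{Cohomology of the dualising complex}\label{sec:omega}
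\begin{defn}[\cite{Artusa}]
The object $\Lx$ of $\Ab(\BW)$ is $S\mapsto\varinjlim_K\Cont(S,K^{\times})$, where $K$ runs through the finite Galois extensions of $L$, with their valuation topology. The complex $\R/\Z(1)$ is $[\Lx\xrightarrow{v}\R]$ in degrees $0$ and $1$. Here $v(F^{\times})=\Z$, and $\R$ has its usual topology and the trivial action.
\end{defn}

From now on we write $\omega=\omega_F$ for $\R/\Z(1)$.

\subsection{The complex \texorpdfstring{$R\Gamma(I,\Lx(S))$}{RGamma(I,L(S))}}
\begin{prop}\label{prop:h90}
We have $R\Gamma(I,\Lx(S))=\Cont(S,L^{\times})$, placed in degree $0$.
\end{prop}
\begin{proof}
The assertion in degree $0$ is clear. Passing to the colimit, it suffices to show that $\Cont(S,K^{\times})$ is acyclic for $\Delta=\Gal(K/L)$, that is, has no cohomology in positive degrees.

Choose a normal basis of $K/L$ inside $p^2\OO_K$, and let $\Lambda$ be its $\OO_L$-span. The exponential is a $\Delta$-equivariant isomorphism of topological groups $p^2\OO_K\to1+p^2\OO_K$. So $V=\exp\Lambda$ is an open $\Delta$-submodule of $K^{\times}$, isomorphic to $\OO_L[\Delta]$. The quotient $Q=K^{\times}/V$ is discrete, and we have an exact sequence
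\[
0\to\Cont(S,V)\to\Cont(S,K^{\times})\to\Cont(S,Q)\to0.
\]
The modules $V$ and $\Cont(S,V)$ are induced, hence acyclic. By \eqref{eq:lang}, $Q$ is acyclic. So is $\Cont(S,Q)$, which is a filtered colimit of finite powers of $Q$. Hence the middle term is acyclic.
\end{proof}

\subsection{The complex \texorpdfstring{$\RG(\BW,\R/\Z(1))$}{RGamma(BW,R/Z(1))} and its trace}
Let $\partial:\R=\HH^0(\R)\to\HH^1(\omega)$ be induced by $\R[-1]\to\omega$. We regard $\theta$ as a class in $\rH^1(W,\Z)$.

\begin{prop}\label{prop:omega}
We have $\HH^0(\omega)=\OO_F^{\times}$ and $\HH^q(\omega)=0$ for $q\ne0,1,2$. Moreover, there are isomorphisms
\[
\R/\Z\xrightarrow{\ \partial\ }\HH^1(\omega)\xrightarrow{\ \theta\cup-\ }\HH^2(\omega).
\]
\end{prop}
\begin{proof}
The $\Q$-vector space $\Cont(S,\R)$ is $I$-acyclic. By Proposition \ref{prop:h90}, the complex $R\Gamma(I,\omega(S))$ is therefore $[\Cont(S,L^{\times})\xrightarrow{v}\Cont(S,\R)]$. Its cohomology is $\Cont(S,\OO_L^{\times})$ in degree $0$ and $(\R/\Z)(S)$ in degree $1$.

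On $\Cont(S,\OO_L^{\times})$ the map $\varphi-1$ has kernel $\Cont(S,\OO_F^{\times})$, and it is surjective. Indeed, this group is complete and separated for the filtration by the subgroups $\Cont(S,1+\mathfrak{m}_L^i)$. Using a uniformiser of $F$, the graded pieces are the locally constant functions with values in $\overline{k}^{\times}$ or $\overline{k}$. On these $\varphi-1$ acts by $x\mapsto x^{|k|-1}$ and by $x\mapsto x^{|k|}-x$ respectively, and both maps are surjective.

On $(\R/\Z)(S)$ the map $\varphi-1$ is zero. So \eqref{eq:hs} gives the groups $\OO_F^{\times}$, $\R/\Z$, $\R/\Z$ in degrees $0$, $1$, $2$, and zero elsewhere. By naturality of \eqref{eq:hs} for $\R[-1]\to\omega$, the maps $\R=\HH^0(\R)\to\HH^1(\omega)$ and $\R\theta=\HH^1(\R)\to\HH^2(\omega)$ are both reduction modulo $\Z$, up to sign. This proves the last assertion.
\end{proof}

We identify $\HH^2(\omega)$ with $\R/\Z$ by $x\mapsto\theta\cup\partial(x)$; any other identification differs from this one by a sign. The \emph{trace} is the truncation map $\RG(\omega)\to\HH^2(\omega)[-2]=\R/\Z[-2]$. Composing the cup product with the trace defines \eqref{eq:pairing} and its adjoint
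\[
\psi(M):\RG(M^D)\longrightarrow\RG(M)^{\vee}[-2].
\]

Let $E/F$ have ramification index $e$ and residue degree $f$. We identify $\Res\omega_F$ with $\omega_E$, using the identity on $\Lx$ and multiplication by $e$ on $\R$.

\begin{cor}\label{cor:shapiro}
A pairing $N\otimes^LN'\to\omega_E$ and its induced pairing give the same map $\RG_E(N)\otimes^L\RG_E(N')\to\R/\Z[-2]$. In particular, $\psi_F(\Ind N)$ is identified with $\psi_E(N)$.
\end{cor}
\begin{proof}
Restriction takes $\theta_F\cup\partial_F(x)$ to $f\theta_E\cup\partial_E(ex)$. So on $\HH^2(\omega)=\R/\Z$ it is multiplication by $[E:F]$, which is surjective. Since $\cores\circ\res=[E:F]$, corestriction is the identity of $\R/\Z$. Thus it commutes with the traces, and Construction \ref{cns:ind} gives the result.
\end{proof}

Let $\mu_n\subset\mu\subset\Lx(*)$ be the groups of $n$th roots of unity and of all roots of unity.

\begin{cor}\label{cor:mun}
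There is a fibre sequence $\mu_n\to\omega(*)\xrightarrow{n}\omega(*)$ of complexes of smooth modules. The groups $\rH^q(W,\mu_n)$ are finite, and the trace maps $\rH^2(W,\mu_n)$ isomorphically onto $\frac1n\Z/\Z$.
\end{cor}
\begin{proof}
The abstract group $\Lx(*)$ is divisible and $\R$ is uniquely divisible. This gives the fibre sequence, and hence exact sequences
\[
0\to\rH^{q-1}(W,\omega(*))/n\to\rH^q(W,\mu_n)\to{}_n\rH^q(W,\omega(*))\to0.
\]
Apply Proposition \ref{prop:omega}, noting that $n$ has finite kernel and cokernel on $\OO_F^{\times}$.
\end{proof}

\section{Duality}\label{sec:duality}
\subsection{Locally compact abelian groups of finite ranks}
A locally compact abelian group $A$ has \emph{finite ranks} if $\Hom(\R,A)$ and $\Hom(A,\R)$ are finite-dimensional and multiplication by each prime is strict with finite kernel and cokernel \cite[Definitions 2.5, 2.6]{HS}. We use three general facts.
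\begin{enumerate}[(F1)]
\item The functor from locally compact abelian groups to $\Ab(\CC)$ is fully faithful, and it preserves kernels and strict short exact sequences. The induced exact functor $\DDD^b(\FLCA)\to\DDD^b(\CC)$ is fully faithful (\cite[Proposition 1.7, Corollary 4.9]{LCM}, \cite[Lemma 2.1]{GM}). We identify $\DDD^b(\FLCA)$ with its essential image, which is thus stable under fibres and cofibres.
\item The category $\FLCA$ is stable under closed subgroups, quotients by closed subgroups and Pontryagin duals (\cite[Proposition 2.10]{HS}, \cite[\S2.2]{GM}). It is stable under extensions in $\DDD^b(\FLCA)$ \cite[Proposition 1.2.29]{Schneiders}.
\item For $A$ locally compact, $A^{\vee}=\RHom(A,\R/\Z)$ is the Pontryagin dual of $A$, placed in degree $0$ \cite[Lecture IV]{LCM}.
\end{enumerate}
In (F3), degree $0$ is \cite[Proposition 4.2]{LCM}. The higher $\underline{\Ext}$ groups vanish for discrete groups by a free resolution. They vanish for products of circles by \cite[Theorem 4.3]{LCM}, hence for compact groups by a two-term resolution. Every locally compact abelian group is an iterated extension of compact and discrete ones.

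By (F1)--(F3) and Pontryagin's theorem, every $X\in\DDD^b(\FLCA)$ satisfies
\begin{equation}\label{eq:bidual}
X^{\vee}\in\DDD^b(\FLCA),\qquad X\xrightarrow{\ \sim\ }X^{\vee\vee}.
\end{equation}
We also note that finite groups are stable under subobjects, quotients and extensions in $\Ab(\CC)$. Indeed, if $B$ is a subobject of a finite group, restriction to points and gluing over finite partitions show that $B(S)$ consists of the locally constant maps $S\to B(*)$. The case of quotients follows, and that of extensions follows from (F1) and (F2).

\begin{lem}\label{lem:flca}
Put $\LH=\Ab(\CC)\cap\DDD^b(\FLCA)$.
\begin{enumerate}[(a)]
\item An object $X\in\DDD^b(\CC)$ lies in $\DDD^b(\FLCA)$ if and only if all $\rH^q(X)$ lie in $\LH$.
\item A locally compact group which lies in $\LH$ has finite ranks.
\item Both $\FLCA$ and $\LH$ are stable under kernels and extensions in $\Ab(\CC)$.
\item For $X\in\DDD^b(\FLCA)$ and $n\ge1$, the cohomology groups of $X\otimes^L\Z/n$ are finite.
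\end{enumerate}
\end{lem}
\begin{proof}
Let $X^{\bullet}$ be a bounded complex in $\FLCA$. Its groups of cocycles $Z^q$ are closed subgroups, so they lie in $\FLCA$. The group $\rH^q(X)$ is resolved by $[Z^{q-1}\to X^{q-1}\to Z^q]$, so it lies in $\LH$. The converse in (a) follows by truncation. If $\rH^q(X)$ is locally compact, the kernel of the epimorphism $Z^q\to\rH^q(X)$ is a closed subgroup, and (F2) gives (b).

For $\FLCA$, (c) is contained in (F1) and (F2). For $\LH$, it follows from (F1) and (a), since a kernel is $\rH^0$ of a fibre. Finally, long exact sequences reduce (d) to the case where $X\in\FLCA$ and $n$ is prime, in which it holds by definition.
\end{proof}

\subsection{Duality for finite modules}
For a finite smooth module $M$, put $M'=\Hom(M,\mu)$. This is an exact functor, and $M''=M$. The pairing $M\otimes M'\to\mu\to\omega(*)$ and the trace give maps
\[
\beta^q(M):\rH^q(W,M)\longrightarrow T^q(M):=\rH^{2-q}(W,M')^{\vee}.
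\]

\begin{prop}\label{prop:finite}
For every finite smooth module $M$ and all $q$, the group $\rH^q(W,M)$ is finite and $\beta^q(M)$ is bijective.
\end{prop}
\begin{proof}
Choose a finite Galois extension $E/F$ such that $W_E$ acts trivially on $M$ and on $\mu_{|M|}$. Then $\Res M$ is a sum of modules $\Z/n\cong\mu_n$. Finiteness follows from Corollary \ref{cor:mun} for $E$ and the Hochschild--Serre spectral sequence for $W_E\subset W$.

The $\beta^q$ commute with connecting maps up to sign, and their sources and targets vanish for $q\ne0,1,2$. In particular $T^0$ is left exact. By Corollary \ref{cor:mun}, $\beta^0(\Z/n)$ is bijective over $E$. By Corollary \ref{cor:shapiro}, $\beta^0(J)$ is therefore bijective for $J=\Ind\Res M$. The module $M$ embeds in $J$, and $J/M$ embeds in a module $J_1$ of the same kind. Left exactness, applied to $0\to M\to J\to J_1$, shows that $\beta^0(M)$ is bijective, for every $M$.

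The classes in $\rH^1(W,M)$ restrict to finitely many continuous homomorphisms $W_E\to M$. After enlarging $E$ these are all zero, so $\rH^1(W,M)\to\rH^1(W,J)$ is zero. Then $\beta$ maps the first of the following exact sequences to the second:
\[
\rH^0(W,J)\to\rH^0(W,J/M)\to\rH^1(W,M)\to0,\qquad T^0(J)\to T^0(J/M)\to T^1(M).
\]
It is bijective on the first two terms, so $\beta^1(M)$ is injective. Finally, $\beta^q(M)$ is the transpose of $\beta^{2-q}(M')$ up to sign. Hence $\beta^1(M)$ is also surjective, and $\beta^2(M)$ is bijective.
\end{proof}

\subsection{Dimension shifting}
Let $C(M)$ be the cofibre of $\psi(M)$. It is an exact contravariant functor of $M\in\DDD^b(\BW)$.

\begin{prop}\label{prop:Z}
The map $\psi(\Z)$ is an equivalence, and
\begin{equation}\label{eq:Z}
\RG(\Z)\cong\Z\oplus\Z[-1]\oplus(\OO_F^{\times})^{\vee}[-2].
\end{equation}
\end{prop}
\begin{proof}
By Lemma \ref{lem:trivial}(a), (F3) and Proposition \ref{prop:omega}, the map $\psi(\Z)$ induces continuous homomorphisms of compact groups
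\[
\psi^q:\HH^q(\omega)\longrightarrow\rH^{2-q}(W,\Z)^{\vee}.
\]
So it suffices to show that they are bijective on points.

We have $\rH^1(I,\Z)=0$, and the higher cohomology of $I$ is torsion. By \eqref{eq:hs}, $\rH^0(W,\Z)=\Z$, $\rH^1(W,\Z)=\Z\theta$, and $\rH^i(W,\Z)$ is torsion for $i\ge2$. Proposition \ref{prop:omega} now says that $\psi^q$ is bijective for $q\ge1$. For $q\le0$ its source and target are profinite. Thus the kernel and cokernel of every $\psi^q$ are profinite.

By Corollary \ref{cor:mun} we have $(\Z/n)^D(*)=\mu_n$, so $\psi(\Z/n)(*)$ induces the maps $\pm\beta^q(\mu_n)$. Hence $C(\Z/n)(*)=0$ by Proposition \ref{prop:finite}. Since $C(\Z/n)$ is the fibre of multiplication by $n$ on $C(\Z)$, the middle term of the exact sequence of abstract groups
\[
0\to\operatorname{coker}\psi^q\to\rH^q(C(\Z))(*)\to\ker\psi^{q+1}\to0
\]
is divisible. A divisible profinite group is zero. So $\ker\psi^{q+1}=0$, and then $\operatorname{coker}\psi^q=0$, for all $q$.

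In particular $\rH^2(W,\Z)=(\OO_F^{\times})^{\vee}$ and $\rH^3(W,\Z)=0$. Formula \eqref{eq:Z} follows, because a bounded complex of discrete abelian groups is the sum of its shifted cohomology groups.
\end{proof}

For the rest of the article, $G=\Gal(E/F)=W/W_E$ is a finite quotient of $G_F$. We regard condensed $G$-modules as objects of $\Ab(\BW)$ by inflation.

\begin{thm}\label{thm:psi}
The map $\psi(M)$ is an equivalence for every bounded complex $M$ of condensed $G$-modules.
\end{thm}
\begin{proof}
Suppose first that $M=\pi^*A$ with $A\in\Ab(\CC)$. By Lemma \ref{lem:trivial}(b) and by adjunction,
\[
\RG(M)=\RG(\Z)\otimes^LA,\qquad\RG(M^D)=\RHom(A,\RG(\omega)).
\]
Since the cup product is associative, the pairing \eqref{eq:pairing} becomes the composite
\[
\RG(\Z)\otimes^LA\otimes^L\RHom(A,\RG(\omega))\xrightarrow{1\otimes\mathrm{ev}}\RG(\Z)\otimes^L\RG(\omega)\longrightarrow\R/\Z[-2].
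\]
In other words $\psi(\pi^*A)=\RHom(A,\psi(\Z))$, which is an equivalence by Proposition \ref{prop:Z}.

In general we may assume, by truncation, that $M$ is a single condensed $G$-module. Then $M^D$ and $\RG(M^D)$ lie in degrees $\ge0$. By Proposition \ref{prop:sections}, $\RG(M)$ lies in degrees $\le3$, so $\RG(M)^{\vee}[-2]$ lies in degrees $\ge-1$. Therefore
\begin{equation}\label{eq:bound}
C(M)\in\DDD^{\ge-1}(\CC)\quad\text{for every condensed $G$-module $M$.}
\end{equation}
Consider the exact sequence of condensed $G$-modules
\[
0\to M_1\to\Ind\Res M\xrightarrow{\ \epsilon\ }M\to0.
\]
The group $W_E$ acts trivially on $\Res M$. By the first case over $E$ and Corollary \ref{cor:shapiro}, we have $C(\Ind\Res M)=0$. Hence $C(M)\cong C(M_1)[-1]$. Iterating, we find for every $r$ a condensed $G$-module $M_r$ with $C(M)\cong C(M_r)[-r]$. By \eqref{eq:bound}, $C(M)$ lies in degrees $\ge r-1$ for all $r$, so it is zero.
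\end{proof}

\begin{rmk}
The theorem does not extend to all of $\Ab(\BW)$. For $M=\Z[W/I]$, the sequence \eqref{eq:hs} gives $\HH^3(M)\cong\rH^2(I,\Z)\ne0$, whereas $\HH^{-1}(M^D)=0$.
\end{rmk}

\subsection{Local compactness of the cohomology groups}
\begin{prop}\label{prop:lc}
Let $\EE$ be either $\FLCA$ or $\LH$. Let $M$ be a bounded complex of condensed $G$-modules with $\rH^i(M)\in\EE$ for all $i$. Then $\HH^q(M)\in\EE$ for all $q$.
\end{prop}
\begin{proof}
The underlying complex $A$ of $M$ lies in $\DDD^b(\FLCA)$ by Lemma \ref{lem:flca}(a). We use parts (c) and (d) of that lemma throughout. Put $X=\HH^q_F(M)$ and $Y=\HH^q_E(\Res M)$.

We first show that $Y\in\EE$. Put $P=(\OO_E^{\times})^{\vee}$. Since $\Res M=\pi^*A$, Lemma \ref{lem:trivial}(b) and \eqref{eq:Z} give
\begin{equation}\label{eq:Y}
Y\cong\rH^q(A)\oplus\rH^{q-1}(A)\oplus\rH^{q-2}(A\otimes^LP).
\end{equation}
The group $P$ is the union of its finite subgroups. So the last summand is a filtered colimit of finite groups, hence discrete and torsion. For a prime $\ell$, the complex $P\otimes^L\Z/\ell$ is a finite sum of shifts of $\Z/\ell$, so $A\otimes^LP\otimes^L\Z/\ell$ has finite cohomology groups. Thus $\ell$ has finite kernel and cokernel on the last summand, which therefore lies in $\FLCA$. Hence $Y\in\EE$.

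Now put $n=|G|$. The complex $M\otimes^L\Z/n$ has finite cohomology groups. By Lemma \ref{lem:trivial}(a) and Proposition \ref{prop:finite}, the group $\HH^{q-1}_F(M\otimes^L\Z/n)$ is finite, and so is its quotient ${}_nX$. Put
\[
Y_0=\ker(\res\circ\cores-n:Y\to Y)\in\EE.
\]
Since $\cores\circ\res=n$, restriction maps $X$ into $Y_0$, and its kernel is contained in ${}_nX$, hence finite. By the definition of $Y_0$, the image $\res(X)$ contains $nY_0$. So $Y_0/\res(X)$ is a quotient of the finite group $Y_0/n$. It follows that $\res(X)$ is the kernel of a map from $Y_0$ to a finite group, and lies in $\EE$. Finally $X$ is an extension of $\res(X)$ by a finite group, so $X\in\EE$.
\end{proof}

\subsection{The main result}
\begin{thm}\label{thm:main}
Let $G$ be a finite quotient of $G_F$, and let $M$ be a bounded complex of condensed $G$-modules whose underlying complex lies in $\DDD^b(\FLCA)$. Then $\RG(\BW,M)$ and $\RG(\BW,M^D)$ lie in $\DDD^b(\FLCA)$, and the pairing \eqref{eq:pairing} is perfect. If moreover every $\rH^i(M)$ is locally compact, then for all $q$
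\[
\HH^q(\BW,M)\otimes\HH^{2-q}(\BW,M^D)\longrightarrow\HH^2(\BW,\R/\Z(1))=\R/\Z
\]
is a perfect pairing between objects of $\FLCA$.
\end{thm}
\begin{proof}
The complex $\RG(M)$ is bounded by Proposition \ref{prop:sections}. It lies in $\DDD^b(\FLCA)$ by Lemma \ref{lem:flca}(a) and Proposition \ref{prop:lc} with $\EE=\LH$. By Theorem \ref{thm:psi}, the map $\psi(M)$ identifies $\RG(M^D)$ with $\RG(M)^{\vee}[-2]$, which lies in $\DDD^b(\FLCA)$ by \eqref{eq:bidual}. The other adjoint of the pairing is the composite
\[
\RG(M)\longrightarrow\RG(M)^{\vee\vee}\xrightarrow{\ \psi(M)^{\vee}[-2]\ }\RG(M^D)^{\vee}[-2],
\]
which is an equivalence by \eqref{eq:bidual} and Theorem \ref{thm:psi}. So the pairing is perfect.

If the groups $\rH^i(M)$ are locally compact, they have finite ranks by Lemma \ref{lem:flca}(a) and (b). By Proposition \ref{prop:lc} with $\EE=\FLCA$, all the groups $\HH^q(M)$ lie in $\FLCA$. By (F3) their higher $\underline{\Ext}$ groups into $\R/\Z$ vanish. So $\psi(M)$ induces isomorphisms $\HH^{2-q}(M^D)\cong\HH^q(M)^{\vee}$, and \eqref{eq:bidual} gives the last assertion.
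\end{proof}

Since $\DDD^{perf}_{\Z,\R}$ is by definition a subcategory of $\DDD^b(\FLCA)$, Theorem \ref{thm:artusa} is a special case.

\begin{ex}
Take $M=\Z_p$, with its profinite topology and the trivial action. It does not lie in $\DDD^{perf}_{\Z,\R}$, because $\RHom(\R/\Z,\Z_p)=\Z_p[-1]$. By \eqref{eq:Y} with $E=F$, the groups $\HH^q(M)$ for $q=0,1,2$ are $\Z_p$, $\Z_p$ and $(1+\mathfrak{m}_F)^{\vee}$. By Theorem \ref{thm:main}, the groups $\HH^q(M^D)$ for $q=0,1,2$ are $1+\mathfrak{m}_F$, $\Q_p/\Z_p$ and $\Q_p/\Z_p$.
\end{ex}

\end{document}
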